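\documentclass[11pt,draftclsnofoot,final,onecolumn,notitlepage]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{remark}{\bf Remark}
\newtheorem{definition}{\bf Definition}
\newcommand{\DS}{\mathbf{D}^{\mathrm{S}}}
\newcommand{\DO}{\mathbf{D}^{\mathrm{S}}_{\mathrm{outer}}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{\LARGE{A Short Proof of the Degrees of Freedom Region of the MIMO Interference Channel with Shannon Feedback}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-user multiple-input multiple-output (MIMO) interference channel (IC) with fast Rayleigh fading is considered under Shannon feedback, in which the transmitters learn all past channel matrices and outputs. Its degrees of freedom (DoF) region was determined by Vaze and Varanasi and, independently, by Tandon, Mohajer, Poor and Shamai. Both proofs rest on the case-by-case solution of the same problem without output feedback, and add a further scheme for the antenna configurations in which output feedback helps. A short, self-contained proof of the full theorem is given here. One scheme serves all configurations and all rational points of the region: each transmitter first sends its data, and then sends random linear combinations of the past interference at \emph{both} receivers. The number of equations that a receiver lacks then behaves like the length of a queue with constant service and non-increasing arrivals. Such a queue ends up empty if the total arrivals do not exceed the total service, and this is the condition that defines the region. The converse is deduced from a single monotone sequence of conditional entropies.
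\end{abstract}

\section{Introduction}

\IEEEPARstart{F}{eedback} can increase the DoF of a fading network even when it says nothing about the current channel. Maddah-Ali and Tse \cite{MAT} showed this for the broadcast channel with delayed channel state information at the transmitter (CSIT). Their method of interference alignment (IA) is to retransmit past interference, which gives one receiver a new equation and gives the other no new unknown.

For the two-user MIMO IC with delayed CSIT, the DoF region was found by Vaze and Varanasi \cite{VVdelayed}, whose achievability proof has seven cases. Ghasemi, Motahari and Khandani \cite{GMK} independently obtained achievable regions, by computing the ranks of the decoding matrices and checking corner points class by class. Later, Yi, Yang, Gesbert and Kobayashi \cite{YYGK} gave a unified scheme, in a more general model, based on block-Markov superposition coding, interference quantization, backward decoding and power allocation.

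When the outputs are fed back as well, the setting is called Shannon feedback, and the region can be strictly larger. It was characterized by Vaze and Varanasi \cite[Theorems 1 and 2]{VV} and by Tandon, Mohajer, Poor and Shamai \cite{TMPS}. Both papers take achievability from \cite{VVdelayed} in six of its seven cases. For the seventh they construct a new scheme, with a further division into subcases. Replacing \cite{VVdelayed} by \cite{GMK} or \cite{YYGK} would not remove the need for this second scheme, since delayed CSIT alone does not attain the region. Both converses also use a separate outer bound for instantaneous CSIT with feedback, based on \cite{HJ}.

This paper proves the theorem of \cite{VV} directly, with no classification of antenna numbers and no corner points. The starting point is the transmission schedule of \cite[Section III-B]{GMK}, in which a transmitter that has finished its data sends combinations of the interference it has caused. We let it combine the interference caused by both transmitters. All retransmissions then come from one common pool, and the rank analysis collapses to a recursion for a single integer per receiver. The pooling and this recursion are the new steps. For the converse we keep the idea of statistical equivalence of antennas from \cite{VVdelayed,VV}, prove the required form of it in a few lines, and show that the bound for instantaneous CSIT is not needed.

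The only information-theoretic results used without proof are from the textbook \cite{CT}: Fano's inequality, the elementary properties of entropy, and the theorem that a discrete memoryless channel supports every rate below the mutual information of any input distribution.

Section \ref{sec:model} gives the model, the statements, an example and a comparison with earlier schemes. The converse is proved in Section \ref{sec:converse} and achievability in Section \ref{sec:ach}. Two short verifications are in the appendices.

\section{Channel Model, Main Results, and IA with Pooled Interference}\label{sec:model}

\subsection{The MIMO IC with Shannon Feedback}

We use the model of \cite{VV}. For $i=1,2$, transmitter T$i$ has $M_i\ge1$ antennas and a message $\cM_i$ for receiver R$i$, which has $N_i\ge1$ antennas. The messages are independent and uniform. In slot $t$, R$i$ observes
\[
Y_i(t)=H_{i1}(t)X_1(t)+H_{i2}(t)X_2(t)+W_i(t).
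\]
All entries of the channel matrices and the noise vectors, over all slots, are independent $\CN(0,1)$ variables, independent of the messages. The inputs satisfy $\mathbb{E}\|X_i(t)\|^2\le P$ for all $i$ and $t$.

\emph{Notation:} $H(t)$ collects the four channel matrices and $Y(t)$ the two outputs. A bar denotes a history, as in $\overline H(t)=(H(1),\dots,H(t))$. The index $j$ always denotes the user other than $i$, and $x^+=\max(x,0)$. Logarithms are natural and rates are in nats, which does not affect the DoF. Throughout,
\[
N=N_1+N_2,\qquad a_i=\min(M_i,N),\qquad c_i=\min(M_i,N_j).
\]
Thus $a_i$ is the rank of the channel from T$i$ to the two receivers together, and $c_i\le a_i$ is the rank of its cross channel.

Under Shannon feedback, $X_i(t)$ is a function of $\big(\cM_i,\overline H(t-1),\overline Y(t-1)\big)$. After $n$ slots, R$i$ decodes from $\big(\overline Y_i(n),\overline H(n)\big)$. Let $\mathcal C(P)$ be the set of rate pairs attainable with vanishing error probability. The DoF region $\DS$ is the set of $(d_1,d_2)\in\mathbb R_+^2$ such that
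\begin{equation}\label{eq:dof}
w_1d_1+w_2d_2\le\limsup_{P\to\infty}\ \sup_{(R_1,R_2)\in\mathcal C(P)}\frac{w_1R_1+w_2R_2}{\log P}
\qquad\text{for all }w_1,w_2\ge0.
\end{equation}
It is closed, being an intersection of closed half-planes.

\subsection{Main Results}

\begin{definition}[\cite{VV}]
$\DO$ is the set of pairs $(d_1,d_2)$ that satisfy, for $i=1,2$,
\begin{align*}
L_{0i}:&\quad 0\le d_i\le\min(M_i,N_i),\\
L_i:&\quad \frac{d_i}{\min(N_1+N_2,M_i)}+\frac{d_j}{\min(N_j,M_i)}\le\frac{\min(N_j,M_1+M_2)}{\min(N_j,M_i)},\\
L_3:&\quad d_1+d_2\le\min\big[M_1+M_2,\ N_1+N_2,\ \max(M_1,N_2),\ \max(M_2,N_1)\big].
\end{align*}
\end{definition}

We work with a shorter description. In an equivalent form, this polygon appears in \cite[eq.~(2)]{GMK}.

\begin{lemma}\label{lem:region}
$\DO$ is the set of pairs $(d_1,d_2)$ such that
\begin{equation}\label{eq:region}
0\le d_i\le a_i\quad\text{and}\quad d_i+\frac{c_j}{a_j}\,d_j\le N_i,\qquad i=1,2.
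\end{equation}
\end{lemma}
\begin{IEEEproof}
The elementary check is in Appendix \ref{app:region}.
\end{IEEEproof}

The next two statements are Theorems 1 and 2 of \cite{VV}.

\begin{theorem}[Outer Bound]\label{thm:outer}
For all $M_1,M_2,N_1,N_2$, we have $\DS\subseteq\DO$.
\end{theorem}
\begin{IEEEproof}
Given in Section \ref{sec:converse}.
\end{IEEEproof}

\begin{theorem}[The DoF Region]\label{thm:main}
For all $M_1,M_2,N_1,N_2$, we have $\DS=\DO$.
\end{theorem}
\begin{IEEEproof}
Given in Section \ref{sec:ach}.
\end{IEEEproof}

The scheme uses only part of the feedback, which gives the following.

\begin{corollary}\label{cor:local}
The DoF region is still $\DO$ if T$i$ learns only $Y_i(t)$, $H_{ii}(t)$ and $H_{ji}(t)$, with any fixed delay of at least one slot.
\end{corollary}
\begin{IEEEproof}
Given in Appendix \ref{app:local}.
\end{IEEEproof}

\begin{remark}
Corollary \ref{cor:local} implies the result of \cite{VV} on limited Shannon feedback of Type 2. The corollaries of \cite{VV} on Type 1 feedback and on output feedback alone are not treated here, nor is the extension in \cite{TMPS} to links with different fading laws.
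\end{remark}

\subsection{Interference Alignment with Pooled Interference}\label{sec:example}

Let $(M_1,M_2,N_1,N_2)=(6,2,4,3)$, the example studied in \cite{VV,TMPS}, and ignore the noise. The pair $(2,2)$, reached in \cite{TMPS} by a tailored scheme, is obtained in three slots as follows. T2 sends two new symbols in every slot. T1 sends six new symbols in slot 1. In slots 2 and 3, each of its antennas sends a random combination of all earlier entries of $H_{21}X_1$ and $H_{12}X_2$. It knows the former from delayed CSIT, and the latter as $Y_1-H_{11}X_1$.

The unknowns at a receiver are its own symbols and the dimensions of the interference it sees. Its \emph{backlog} is the number of unknowns so far, less the number of independent equations so far. Over the three slots the counts are
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & new unknowns & new equations & backlog\\
\hline\hline
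R1 & $6+2,\ 2,\ 2$ & $4,\ 4,\ 4$ & $4,\ 2,\ 0$\\
\hline
R2 & $2+3,\ 2,\ 2$ & $3,\ 3,\ 3$ & $2,\ 1,\ 0$\\
\hline
\end{tabular}
\end{center}
Both backlogs reach zero, so each receiver obtains its six symbols. That the equations are indeed independent is shown, in general, in the proof of Lemma \ref{lem:queue}.

\subsection{Comparison with Earlier IA Schemes}

The same example, with the users exchanged, is used in \cite[Section III-B]{GMK} to show that counting equations is not enough under delayed CSIT. There T1 can resend only the three entries of $H_{21}(1)X_1(1)$, whereas R1 lacks four equations. One received equation is therefore redundant and decoding fails. Finding out when this happens is what requires a case analysis. With a common pool, every retransmitting antenna reaches the whole backlog of either receiver, and the difficulty does not arise.

Several ingredients are borrowed. The schedule and the count of unknowns are those of \cite{GMK}. Relaying the other user's signal, learned from output feedback, is used in \cite{SuhTse,VV,TMPS}. Random combinations are the standard device of network coding \cite{Ho}. A gap in dimension between two spaces of linear forms is treated as a queue in the work of Sundararajan, Shah and M\'edard \cite{SSM} on erasure channels, and the recursion for the queue is Lindley's \cite{Lindley}.

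\section{Proof of Theorem \ref{thm:outer}}\label{sec:converse}

Put $\ell=\log(1+2P)$. We show that every $(R_1,R_2)\in\mathcal C(P)$ satisfies
\begin{equation}\label{eq:goal}
R_1\le a_1\ell+M_1N,\qquad R_2+\frac{c_1}{a_1}R_1\le N_2\ell+M_1N.
\end{equation}
The same bounds then hold with the users exchanged, and the theorem follows from \eqref{eq:dof} and Lemma \ref{lem:region}.

Consider a code of length $n$. List the entries of $Y(t)$ as $y_1(t),\dots,y_N(t)$, with the $N_2$ entries of $Y_2(t)$ first. Define
\[
Q(t)=\big(\cM_2,\overline H(t),\overline Y(t-1)\big),\qquad
\delta_k(t)=h\big(y_k(t)\,\big|\,Q(t),y_1(t),\dots,y_{k-1}(t)\big)-\log(\pi e).
\]
The fading and noise of slot $t$ are independent of the messages and of all earlier slots, and hence of the inputs of slot $t$. In particular $\mathbb E|y_k(t)|^2\le1+2P$, so that
\begin{equation}\label{eq:gauss}
h\big(y_k(t)\big)\le\ell+\log(\pi e).
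\end{equation}

\begin{lemma}\label{lem:delta}
For every $t$, we have $\ell\ge\delta_1(t)\ge\dots\ge\delta_N(t)\ge0$. Moreover, $\delta_k(t)\le M_1$ for $k>M_1$.
\end{lemma}
\begin{IEEEproof}
Given in Section \ref{sec:delta}.
\end{IEEEproof}

By Fano's inequality, the chain rule and the independence of $H(t)$ just noted, there are $\epsilon_n\to0$ with
\begin{align}
n(R_1-\epsilon_n)&\le I\big(\cM_1;\overline Y(n),\overline H(n)\,\big|\,\cM_2\big)
=\sum_{t=1}^n I\big(\cM_1;Y(t)\,\big|\,Q(t)\big)
=\sum_{t=1}^n\sum_{k=1}^{N}\delta_k(t),\label{eq:R1}\\
n(R_2-\epsilon_n)&\le I\big(\cM_2;\overline Y_2(n),\overline H(n)\big)
=\sum_{t=1}^n I\big(\cM_2;Y_2(t)\,\big|\,\overline Y_2(t-1),\overline H(t)\big)\nonumber\\
&\le\sum_{t=1}^n\Big[h\big(Y_2(t)\big)-h\big(Y_2(t)\,\big|\,Q(t)\big)\Big]
\le nN_2\ell-\sum_{t=1}^n\sum_{k=1}^{N_2}\delta_k(t).\label{eq:R2}
\end{align}
The last step of \eqref{eq:R1} holds because $\cM_1$ and $Q(t)$ determine both inputs, which leaves only the noise entropy $N\log(\pi e)$. The last two steps of \eqref{eq:R2} use that conditioning reduces entropy, and \eqref{eq:gauss}.

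Let
\[
\theta=\frac1{na_1}\sum_{t=1}^n\sum_{k=1}^{a_1}\delta_k(t),
\]
so that $\theta\le\ell$. Terms with $k>a_1$ occur in \eqref{eq:R1} only if $a_1=M_1$, and each is then at most $M_1$. Since the $\delta_k(t)$ are non-negative and non-increasing in $k$, and $c_1\le\min(a_1,N_2)$, we also have
\[
\sum_{k=1}^{N_2}\delta_k(t)\ge\sum_{k=1}^{c_1}\delta_k(t)\ge\frac{c_1}{a_1}\sum_{k=1}^{a_1}\delta_k(t).
\]
Therefore
\[
R_1-\epsilon_n\le a_1\theta+M_1N,\qquad R_2-\epsilon_n\le N_2\ell-c_1\theta.
\]
As $n\to\infty$, the first inequality and $\theta\le\ell$ give the first bound in \eqref{eq:goal}. Adding $c_1/a_1\le1$ times the first inequality to the second gives the other bound.

\subsection{Proof of Lemma \ref{lem:delta}}\label{sec:delta}

We drop the argument $t$. The bound $\delta_1\le\ell$ follows from \eqref{eq:gauss}. Conditioning further on $\cM_1$ leaves only the noise, so $\delta_N\ge0$.

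Each of the $N$ receive antennas has a row of $H$ and a noise sample. These $N$ pairs are i.i.d., and independent of the messages, the past and the current inputs. Exchanging antennas $k$ and $k+1$ in the current slot therefore preserves the joint law, and it only reorders the variables in $Q$. Hence
\[
\delta_k=h(y_{k+1}\mid Q,y_1,\dots,y_{k-1})-\log(\pi e)\ge\delta_{k+1}.
\]

It remains to bound $\delta_k$ for $k=M_1+1\le N$. Let $A$ be the $k\times M_1$ channel matrix from T1 to the first $k$ antennas, let $z$ be their noise vector, and let $v=v(A)$ be a unit row vector with $vA=0$. The law of $A$ is unitarily invariant, so $v$ is uniform on the unit sphere of $\mathbb C^k$, up to a phase. Thus $|v_k|^2$ has density $M_1(1-x)^{M_1-1}\le M_1$ on $[0,1]$. In the sum $v_1y_1+\dots+v_ky_k$ the input $X_1$ cancels, and $X_2$ is a function of $Q$. So $y_k$ equals $vz/v_k$ plus a function of $(Q,y_1,\dots,y_{k-1})$, and
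\[
\delta_k\le h(vz/v_k\mid A)-\log(\pi e)=\mathbb E\log\frac1{|v_k|^2}\le M_1\int_0^1\log\frac1x\,dx=M_1.
\]
This proves the lemma, and with it Theorem \ref{thm:outer}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:ach}

The region $\DS$ is closed, and \eqref{eq:region} is preserved when the coordinates are decreased towards zero. By Theorem \ref{thm:outer} and Lemma \ref{lem:region}, it therefore suffices to achieve each rational pair $(d_1,d_2)$ satisfying \eqref{eq:region}. Choose a positive integer $T$ such that
\[
t_i=Td_i/a_i\in\{0,1,\dots,T\},\qquad i=1,2.
\]
T$i$ uses only $a_i$ of its antennas, and the other columns of its channel matrices are dropped. The noise is set to zero until Section \ref{sec:noise}.

\subsection{The Scheme}

The \emph{pool} $S(t)$ is the column vector formed by stacking the interference signals
\[
H_{12}(s)X_2(s)\quad\text{and}\quad H_{21}(s)X_1(s),\qquad 1\le s\le t.
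\]
Both transmitters know $S(t)$ after slot $t$. Indeed, T$i$ computes $H_{ji}(s)X_i(s)$ directly, and
\begin{equation}\label{eq:feedback}
H_{ij}(s)X_j(s)=Y_i(s)-H_{ii}(s)X_i(s).
\end{equation}
Over a block of $T$ slots, T$i$ sends
\begin{equation}\label{eq:scheme}
X_i(t)=\begin{cases}u_i(t),&1\le t\le t_i,\\ G_i(t)\,S(t-1),&t_i<t\le T.\end{cases}
\end{equation}
Here $u_i(t)\in\mathbb C^{a_i}$ consists of new data symbols, $G_i(t)$ is a matrix with $a_i$ rows known to all terminals, and a product with the empty vector $S(0)$ is zero. Write $u_i$ for the vector of all $a_it_i=Td_i$ symbols of user $i$, and $u=(u_1,u_2)$. For now, draw the entries of all $G_i(t)$ as i.i.d.\ $\CN(0,1)$ variables, independently of the channel.

\subsection{Decoding without Noise}

By symmetry we consider R1. Every scalar signal is a linear form in $u$, with coefficients determined by the matrices $G_i(t)$ and the channel. In the vector space of linear forms in $u$, let
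\[
\cO(t)=\operatorname{span}\{\text{entries of }\overline Y_1(t)\},\qquad
\cE(t)=\cO(t)+\operatorname{span}\{\text{entries of }S(t)\}.
\]
The \emph{backlog} $q(t)=\dim\cE(t)-\dim\cO(t)$ is the number of further equations that R1 needs in order to know the whole pool. Note that $q(0)=0$. Define the \emph{arrivals} and the \emph{service rate} by
\[
\alpha(t)=a_1\mathbf 1\{t\le t_1\}+c_2\mathbf 1\{t\le t_2\},\qquad r=\min(N_1,a_1+a_2).
\]

\begin{lemma}\label{lem:queue}
Almost surely, $q(t)\le\big(q(t-1)+\alpha(t)-r\big)^+$ for $t=1,\dots,T$.
\end{lemma}
\begin{IEEEproof}
\emph{Arrivals.} The generators added to $\cE$ in slot $t$ lie in the span of the entries of $X_1(t)$ and $H_{12}(t)X_2(t)$. These two vectors span at most $a_1$ and $c_2$ dimensions, respectively. For $t>t_i$, the entries of $X_i(t)$ already lie in $\cE(t-1)$. Hence
\begin{equation}\label{eq:arrivals}
\dim\cE(t)-\dim\cE(t-1)\le\alpha(t).
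\end{equation}

\emph{Service.} We use the following fact twice. If finitely many fixed vectors span a space of dimension $m$, then $k$ combinations of them with i.i.d.\ $\CN(0,1)$ coefficients almost surely span $\min(k,m)$ dimensions. This holds because each new combination almost surely avoids any given proper subspace.

Condition on all matrices of the slots before $t$, and work modulo $\cO(t-1)$. The entries of $S(t-1)$ then span $\cE(t-1)/\cO(t-1)$, which has dimension $q(t-1)$. Of the $a_1+a_2$ transmit antennas,
\[
f=a_1\mathbf 1\{t\le t_1\}+a_2\mathbf 1\{t\le t_2\}\ \ge\ \alpha(t)
\]
carry new symbols. These symbols occur in no form of $\cE(t-1)$, so they are linearly independent modulo $\cE(t-1)$. The other antennas carry independent Gaussian combinations of the entries of $S(t-1)$. By the fact, the transmitted entries together span
\[
f+\min\big(a_1+a_2-f,\ q(t-1)\big)=\min\big(a_1+a_2,\ f+q(t-1)\big)
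\]
dimensions. Now condition also on $G_1(t)$ and $G_2(t)$. The $N_1$ entries of $Y_1(t)$ are combinations of the transmitted entries, with the independent Gaussian coefficients $H_{11}(t)$ and $H_{12}(t)$. By the fact again,
\begin{equation}\label{eq:service}
\dim\cO(t)-\dim\cO(t-1)=\min\big(r,\ f+q(t-1)\big)\ge\min\big(r,\ \alpha(t)+q(t-1)\big).
\end{equation}
Subtracting \eqref{eq:service} from \eqref{eq:arrivals} proves the lemma.
\end{IEEEproof}

\begin{lemma}\label{lem:decode}
Almost surely, $q(T)=0$ and every entry of $u_1$ lies in $\cO(T)$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:region},
\[
\frac1T\sum_{t=1}^T\alpha(t)=d_1+\frac{c_2}{a_2}\,d_2\le N_1 .
\]
Also $\alpha(t)\le a_1+a_2$, so this average is at most $r$. Since $\alpha$ is non-increasing, its average over any final segment of the block is at most $r$ as well. Let $s$ be the last time in $\{0,\dots,T\}$ with $q(s)=0$. If $s<T$, then $q(t)>0$ for $s<t\le T$, and for these $t$ Lemma \ref{lem:queue} holds without the positive part. Summing over them gives the contradiction
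\[
0<q(T)\le\sum_{t=s+1}^T\big(\alpha(t)-r\big)\le0 .
\]

So $q(T)=0$, and $\cO(T)$ contains the whole pool. For each $t$ it therefore contains the entries of $H_{21}(t)X_1(t)$ and of $H_{11}(t)X_1(t)=Y_1(t)-H_{12}(t)X_2(t)$. Stacking $H_{21}(t)$ and $H_{11}(t)$ gives an $N\times a_1$ Gaussian matrix, which almost surely has rank $a_1$. Hence $\cO(T)$ contains the entries of $X_1(t)$.
\end{IEEEproof}

The same holds at R2. By Fubini's theorem we may now fix the matrices $G_i(t)$, independently of $P$, so that for almost every $\overline H(T)$ and both $i$ there is a matrix $\Lambda_i$ with
\begin{equation}\label{eq:zf}
\Lambda_i\overline Y_i(T)=u_i\qquad\text{for all }u.
\end{equation}
The matrix $\Lambda_i$ can be taken to be a measurable function of $\overline H(T)$: use the rows corresponding to $u_i$ in the pseudo-inverse of the map $u\mapsto\overline Y_i(T)$.

\subsection{Noise and the Power Constraint}\label{sec:noise}

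Run \eqref{eq:scheme} on the noisy channel, with each transmitter using the right side of \eqref{eq:feedback} in its own copy of the pool. By induction on $t$, every signal is jointly linear in $u$ and the noise, with coefficients that are polynomials in the channel entries and do not depend on $P$. The part that involves $u$ is the noise-free signal. This has two consequences.

First, \eqref{eq:zf} becomes
\[
\Lambda_i\overline Y_i(T)=u_i+Z_i,
\]
where $Z_i$ is an almost surely finite function of the fading and noise of the block. It depends on neither $u$ nor $P$.

Second, since Gaussian variables have finite moments, there is a constant $\kappa$ such that $\mathbb E\|X_i(t)\|^2\le\kappa(1+\|u\|^2)$ for all $i$, $t$ and every fixed $u$. So, for a small constant $\gamma>0$ and all large $P$, the power constraint holds whenever all symbols belong to
\[
\mathcal A=\big\{x\in\mathbb C:\ \operatorname{Re}x,\ \operatorname{Im}x\in(\log P)\,\mathbb Z\cap[-\gamma\sqrt P,\gamma\sqrt P]\big\}.
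\]
This alphabet has $\log|\mathcal A|=\log P-O(\log\log P)$.

Let R$i$ round $u_i+Z_i$ to the nearest point of $\mathcal A^{Td_i}$. The probability of an error is at most $p_i=\Pr\big(\|Z_i\|\ge\frac12\log P\big)$, which tends to zero as $P\to\infty$. Repeat the block many times, starting each time with an empty pool. User $i$ then sees a discrete memoryless channel on $\mathcal A^{Td_i}$ that is unaffected by the symbols of the other user. By Fano's inequality, a uniform input gives mutual information at least
\[
(1-p_i)\,Td_i\log|\mathcal A|-\log2=Td_i\log P-o(\log P).
\]
Apply the channel coding theorem to each user, and the union bound to the two error events. This shows that rates $R_i=d_i\log P-o(\log P)$, $i=1,2$, are simultaneously achievable. Hence $(d_1,d_2)\in\DS$, and Theorem \ref{thm:main} is proved.

\section{Conclusion}

The DoF region of the MIMO IC with Shannon feedback can be derived without knowing the region for delayed or for instantaneous CSIT. Output feedback makes the past interference common to the two transmitters, and decodability then reduces to the emptying of one queue per receiver. The four upper bounds in \eqref{eq:region} each have a direct meaning in this scheme: the data of each transmitter must fit into the block, and no receiver may be given more unknowns than equations.

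\appendices

\section{Proof of Lemma \ref{lem:region}}\label{app:region}

After multiplication by $c_i$, bound $L_i$ reads
\begin{equation}\label{eq:Li}
d_j+\frac{c_i}{a_i}\,d_i\le\min(N_j,M_1+M_2).
\end{equation}
Since also $\min(M_i,N_i)\le a_i$, every point of $\DO$ satisfies \eqref{eq:region}.

Conversely, \eqref{eq:region} gives $d_i\le M_i$ and $d_i\le N_i$. This yields $L_{0i}$ and the first two terms of $L_3$. The left side of \eqref{eq:Li} is at most $N_j$ by \eqref{eq:region}, and it is at most $d_1+d_2\le M_1+M_2$, so $L_i$ holds. That left side is also at least $(c_i/a_i)(d_1+d_2)$, whence
\[
d_1+d_2\le\frac{a_iN_j}{c_i}\le\frac{M_iN_j}{\min(M_i,N_j)}=\max(M_i,N_j).
\]
These are the remaining terms of $L_3$.

\section{Proof of Corollary \ref{cor:local}}\label{app:local}

The stated feedback is weaker than Shannon feedback, so Theorem \ref{thm:outer} applies to it. In Section \ref{sec:ach}, T$i$ forms its pool from its own inputs and the past values of $Y_i$, $H_{ii}$ and $H_{ji}$ only. For a delay of $\Delta$ slots, interleave $\Delta$ blocks, so that consecutive slots of each block are $\Delta$ apart.

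\end{document}
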